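\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{Symmetric moment problems on the imaginary axis\\
and a short proof of Valent's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valent conjectured the order and type of the indeterminate Stieltjes moment
problems whose birth and death rates are polynomials of degree $p\ge3$. Romanov
found the order. Berg and Szwarc expressed the type through multi-zeta values and
enclosed it in an interval, and Bochkov computed it from their expression. We give
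a short direct proof of these results, together with the indicator function and an
error term: the logarithm of the maximum modulus of the Nevanlinna function $D$ is
$$x^{1/p}\int_0^1(1-u^p)^{-2/p}\,du+O(\log x).$$
The proof rests on one inequality for the three term recurrence relation on the
imaginary axis, where all its terms are positive. We also show in a few lines that
the harmonic mean bound of Berg and Szwarc for the order of a symmetric problem
holds without two of its three hypotheses.
\end{abstract}

\section{Introduction and results}

The four entire functions $A,B,C,D$ of the Nevanlinna matrix of an indeterminate
moment problem grow at the same rate, so one speaks of the order, type and
indicator function of the problem. The task is to read these off from the
coefficients $a_n\in\mathbb R$, $b_n>0$ of the recurrence relation
\begin{equation}\label{eq:rec}
zy_n=b_ny_{n+1}+a_ny_n+b_{n-1}y_{n-1},\quad n\ge1.
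\end{equation}
Its solutions include the orthonormal polynomials $P_n$, with $P_0=1$,
$P_1=(z-a_0)/b_0$, and the polynomials of the second kind $Q_n$, with $Q_0=0$,
$Q_1=1/b_0$. The problem is symmetric if all $a_n$ vanish. We write
$$
w_n=P_n^2(0)+Q_n^2(0),\qquad \M_f(r)=\max_{|z|=r}|f(z)|,\qquad
I_p=\int_0^1\frac{du}{(1-u^p)^{2/p}}\quad(p>2).
$$

We begin with two results about symmetric problems.

\begin{thm}\label{thm:sym}
Suppose that a symmetric moment problem satisfies
\begin{equation}\label{eq:power}
b_n=\kappa n^c\bigl(1+O(1/n)\bigr),\quad \kappa>0,\ c>1,
\end{equation}
and $w_n=O(n^{-1-\eps})$ for some $\eps>0$. Then it is indeterminate, and for
$f=B$ and $f=D$
$$
\log\M_f(r)=cI_{2c}\,(r/\kappa)^{1/c}+O(\log r),\quad r\to\infty.
$$
In particular the order is $1/c$ and the type is $cI_{2c}\kappa^{-1/c}$.
\end{thm}

\begin{thm}\label{thm:harm}
Suppose that a symmetric moment problem satisfies
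$(Q_{2n-1}^2(0))\in\ell^\alpha$ and $(P_{2n}^2(0))\in\ell^\beta$ with
$0<\alpha,\beta\le1$. Then its order is at most the harmonic mean
$\gamma=2/(\alpha^{-1}+\beta^{-1})$.
\end{thm}

Berg and Szwarc \cite[Theorem 1.2]{BS} obtained Theorem~\ref{thm:harm} under two
further assumptions: that one of the two sequences is almost decreasing, and that a
power of it dominates the other. Theorems~\ref{thm:sym} and~\ref{thm:harm} are
proved in Section~4, independently of each other.

Birth and death rates $\lambda_n,\mu_{n+1}>0$, $n\ge0$, with $\mu_0=0$ define a
Stieltjes moment problem with recurrence coefficients $\lambda_n+\mu_n$ and
$\sqrt{\lambda_n\mu_{n+1}}$. Valent \cite{Va} considered the rates
\begin{equation}\label{eq:rates}
\lambda_n=\prod_{j=1}^p(pn+e_j),\quad \mu_n=\prod_{j=1}^p(pn+d_j),\qquad
e_j>0,\quad d_j>-p,\quad d_1\cdots d_p=0,
\end{equation}
and showed that the Stieltjes problem is indeterminate exactly when
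\begin{equation}\label{eq:s}
1<s<p-1,\quad\text{where}\quad s=\frac1p\sum_{j=1}^p(e_j-d_j).
\end{equation}
The last sentence of the next theorem is his conjecture.

\begin{thm}\label{thm:valent}
Assume \eqref{eq:rates} and \eqref{eq:s}, and let $\widetilde D$ be the
$D$-function of the Stieltjes problem. Then
\begin{equation}\label{eq:valent}
\log\M_{\widetilde D}(x)=I_p\,x^{1/p}+O(\log x),\quad x\to\infty.
\end{equation}
The problem has order $1/p$, type $\tau=I_p$ and indicator function
$h(\theta)=I_p\cos((\theta-\pi)/p)$, $0\le\theta\le2\pi$.
\end{thm}

Berg and Szwarc related $\tau$ to the function
$$
G_p(z)=\sum_{n=1}^\infty\gamma_n(p)z^n,\qquad
\gamma_n(p)=\sum_{1\le k_1\le k_2<k_3\le\cdots<k_{2n-1}\le k_{2n}}
(k_1k_2\cdots k_{2n})^{-p/2}.
$$
Its growth is another special case of Theorem~\ref{thm:sym}.

\begin{thm}\label{thm:zeta}
For every real $p>2$ the function $G_p$ is entire and
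$$\log G_p(x)=pI_p\,x^{1/p}+O(\log x),\quad x\to\infty.$$
Hence it has order $1/p$ and type $\tau_p=pI_p$.
\end{thm}

Together these give the main result of \cite{BS}, Theorems 1.5 and 1.7 there.

\begin{cor}\label{cor:BS}
Under the assumptions \eqref{eq:rates} and \eqref{eq:s} we have $\tau=\tau_p/p$ and
$$
\frac{\pi}{p\sin(\pi/p)}<\tau<\frac{\pi}{p\sin(\pi/p)\cos(\pi/p)}.
$$
\end{cor}

The proofs of Theorems~\ref{thm:valent} and~\ref{thm:zeta} and of the corollary are
in Section~5.

The values of the order and type are not new. Romanov \cite{Ro} proved by means of
canonical systems that the order is $1/p$. The known route to the type has two
stages. First, \cite{BS} reduces the problem to $\gamma_n(p)$ through Gamma
function estimates and successive comparisons of multiple sums. Then Bochkov
\cite{Bo} finds the asymptotics of $\gamma_n(p)^{1/n}$ by truncating the sum,
grouping the indices in geometric blocks, applying Stirling's formula and solving a
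constrained maximum problem. For Jacobi parameters with power asymptotics, Pruckner
\cite{Pr} gave two-sided bounds for the type and the density of the spectrum.

Here both stages are replaced by Lemma~\ref{lem:key}, and no asymptotics of Taylor
coefficients are needed. The lemma compares $|P_N(ir)|$ with the product of the
positive characteristic roots of the recurrence relation. Its error does not depend
on $r$, and under \eqref{eq:power} it is a power of $N$. Since only
$N\le r^{\rm const}$ matters, such an error is harmless. Valent's integral then
appears as the area under the graph of an $\arsinh$.

Products of characteristic roots are the usual starting point of the discrete
Liouville--Green method, see \cite{GS,VG}. The passage to symmetric problems and
the expansion in alternating sums are used in \cite{BS}, and a cut-off at a
polynomially large index is the first step of \cite{Bo}. The proof of
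Theorem~\ref{thm:harm} is akin to the diagonal rescalings of \cite{Ro}. No result
of these five papers is used below.

\section{Preliminaries}

We need the following facts from \cite[Chapters 1 and 2]{Ak}. A moment problem is
indeterminate if and only if $\sum w_n<\infty$. In that case the series
$$
B(z)=-1+z\sum_{n=0}^\infty Q_n(0)P_n(z),\qquad D(z)=z\sum_{n=0}^\infty P_n(0)P_n(z)
$$
converge locally uniformly in $\mathbb C$, and $D$ has only real zeros.

The order, type and indicator function of an entire function $f$ are
$$
\rho=\limsup_{r\to\infty}\frac{\log\log\M_f(r)}{\log r},\quad
\tau=\limsup_{r\to\infty}\frac{\log\M_f(r)}{r^\rho},\quad
h(\theta)=\limsup_{r\to\infty}\frac{\log|f(re^{i\theta})|}{r^\rho}.
$$
Here $\tau$ is defined for $0<\rho<\infty$, and $h$ when in addition
$0<\tau<\infty$. The function $h$ is continuous \cite[Chapter 5]{Boas}. By
\cite{BP} these three quantities are the same for $A,B,C,D$, so any one of the four
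functions may be used to compute them.

In the symmetric case \eqref{eq:rec} at $z=0$ reads $b_ny_{n+1}=-b_{n-1}y_{n-1}$.
Hence $P_{2k+1}(0)=Q_{2k}(0)=0$ and
\begin{equation}\label{eq:zero}
P_{2k}(0)=(-1)^k\sqrt{w_{2k}},\qquad Q_{2k+1}(0)=(-1)^k\sqrt{w_{2k+1}}.
\end{equation}
Moreover $b_n^2w_{n+1}=b_{n-1}^2w_{n-1}$, $w_0=1$ and $w_1=b_0^{-2}$, so
\begin{equation}\label{eq:bw}
b_n^2w_nw_{n+1}=1,\quad n\ge0.
\end{equation}
Conversely, by \eqref{eq:bw} every positive sequence $(w_n)$ with $w_0=1$ belongs
to a symmetric problem.

To birth and death rates we attach the symmetric problem with
\begin{equation}\label{eq:bd}
b_{2n}=\sqrt{\lambda_n},\qquad b_{2n+1}=\sqrt{\mu_{n+1}}.
\end{equation}
It is indeterminate if and only if the Stieltjes problem is, see \cite{Ch}.
Applying \eqref{eq:rec} twice shows that the orthonormal polynomials of the
Stieltjes problem are given by $\widetilde P_n(z^2)=P_{2n}(z)$. In the
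indeterminate case we therefore have
\begin{equation}\label{eq:DD}
\widetilde D(z^2)=zD(z).
\end{equation}

\section{Two lemmas about the imaginary axis}

For a symmetric problem put $f_n=f_n(r)=i^{-n}P_n(ir)$ and
$X_n=X_n(r)=f_n/\sqrt{w_n}$. With $f_{-1}=X_{-1}=0$ and $f_0=X_0=1$, the relations
\eqref{eq:rec} and \eqref{eq:bw} give for $n\ge0$
\begin{align}
b_nf_{n+1}&=rf_n+b_{n-1}f_{n-1},\label{eq:f}\\
X_{n+1}&=X_{n-1}+rw_nX_n.\label{eq:X}
\end{align}
Thus $f_n$ and $X_n$ are positive for $r>0$, $n\ge0$. The $X_n$ are denominators of
a Stieltjes continued fraction, and the first lemma is classical in substance
\cite{St}.

\begin{lem}\label{lem:exp}
For $N\ge0$
\begin{equation}\label{eq:exp}
X_N(r)=\sum r^m w_{j_1}w_{j_2}\cdots w_{j_m},
\end{equation}
where the sum is over all $m\equiv N\pmod 2$ and all $0\le j_1<\cdots<j_m<N$ such
that $j_1$ is even and the parities alternate. If the problem is indeterminate and
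$r>0$, then
$$
X_{2k}(r)\uparrow\M_B(r),\qquad X_{2k+1}(r)\uparrow\M_D(r)=|D(ir)|,\qquad k\to\infty.
$$
\end{lem}

\begin{proof}
The sums in \eqref{eq:exp} have the right initial values. They satisfy
\eqref{eq:X}, as one sees by separating the terms that contain $w_n$. Summing
\eqref{eq:X} gives
$$
X_{2k}=1+r\sum_{j<k}w_{2j+1}X_{2j+1},\qquad X_{2k+1}=r\sum_{j\le k}w_{2j}X_{2j}.
$$
By \eqref{eq:zero} these are partial sums of the series for $-B(ir)$ and $-iD(ir)$,
for all complex $r$. They increase when $r>0$. The coefficients of $X_N$ are
non-negative, so $|X_N(z)|\le X_N(|z|)$, and this inequality passes to the limits.
\end{proof}

The second lemma is the core of the paper. It holds for any positive sequence
$(b_n)$. In its proof we use that $t\mapsto\arsinh(e^t)$ has derivative in $(0,1)$,
so that
\begin{equation}\label{eq:lip}
|\arsinh x-\arsinh y|\le|\log(x/y)|,\quad x,y>0.
\end{equation}

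\begin{lem}\label{lem:key}
Let $r>0$, $\theta_n=\arsinh(r/(2b_n))$ and $L_n=b_n(f_{n+1}+e^{-\theta_n}f_n)$.
Then
$$
\Bigl|\log\frac{L_N}{b_0}-\sum_{n=0}^N\theta_n\Bigr|
\le\sum_{n=1}^N\Bigl|\log\frac{b_n}{b_{n-1}}\Bigr|,\quad N\ge0.
$$
\end{lem}

\begin{proof}
We have $r+b_ne^{-\theta_n}=b_ne^{\theta_n}$. Hence \eqref{eq:f} gives
$L_0=b_0e^{\theta_0}$ and, for $n\ge1$, the first of the two equations
\begin{align*}
e^{-\theta_n}L_n&=b_nf_n+e^{-\theta_n}b_{n-1}f_{n-1},\\
L_{n-1}&=b_{n-1}f_n+e^{-\theta_{n-1}}b_{n-1}f_{n-1}.
\end{align*}
All four terms on the right are positive. The quotients of corresponding terms are
$b_n/b_{n-1}$ and $e^{\theta_{n-1}-\theta_n}$. By \eqref{eq:lip} both lie in
$[e^{-\delta_n},e^{\delta_n}]$, where $\delta_n=|\log(b_n/b_{n-1})|$. Therefore
$|\log(L_n/L_{n-1})-\theta_n|\le\delta_n$, and we sum over $n$.
\end{proof}

\section{Order and type of symmetric moment problems}

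\begin{prop}\label{prop:finite}
Assume \eqref{eq:power}. Then, uniformly for $r\ge2$ and $N\ge r^{1/(c-1)}$,
$$
\log X_N(r)=cI_{2c}\,(r/\kappa)^{1/c}+O(\log N).
$$
\end{prop}

\begin{proof}
Note that $\log r=O(\log N)$. By \eqref{eq:power} we have
$\log(b_n/b_{n-1})=O(1/n)$, so the error in Lemma~\ref{lem:key} is $O(\log N)$.
Since $w_{n+1}/w_{n-1}=(b_{n-1}/b_n)^2$, we also have $\log w_N=O(\log N)$.
Finally \eqref{eq:f} gives $f_{N-1}\le rf_{N-1}\le b_{N-1}f_N$, whence
$$
b_{N-1}f_N\le L_{N-1}\le b_{N-1}(1+b_{N-1})f_N.
$$
It follows that
$$
\log X_N=\log L_{N-1}+O(\log N)=\sum_{n=0}^{N-1}\theta_n+O(\log N).
$$

Let $\varphi(t)=\arsinh(r/(2\kappa t^c))$, $t>0$. We have $\theta_0=O(\log r)$, and
$\theta_n=\varphi(n)+O(1/n)$ for $n\ge1$ by \eqref{eq:lip}. As $\varphi$ decreases,
$\sum_{n=1}^{N-1}\varphi(n)$ lies between $\int_1^N\varphi$ and
$\int_0^\infty\varphi$. The inequalities $\arsinh x\le\log(1+2x)$ and
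$\arsinh x\le x$ give
$$
\int_0^1\varphi(t)\,dt=O(\log r),\qquad
\int_N^\infty\varphi(t)\,dt=O(rN^{1-c})=O(1).
$$
Thus $\log X_N=\int_0^\infty\varphi+O(\log N)$. We compute this area by integrating
the inverse function of $\varphi$ and substituting $u=e^{-\theta/c}$:
$$
\int_0^\infty\varphi(t)\,dt
=\int_0^\infty\Bigl(\frac{r}{2\kappa\sinh\theta}\Bigr)^{1/c}d\theta
=c\Bigl(\frac r\kappa\Bigr)^{1/c}\int_0^1\frac{du}{(1-u^{2c})^{1/c}}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The problem is indeterminate because $\sum w_n<\infty$. We may assume that
$\eps\le c-1$. For $r\ge2$ let $N=\lceil r^{1/\eps}\rceil$, so that
$r\sum_{n>N}w_n=O(1)$. By \eqref{eq:X}
$$
\max(X_n,X_{n+1})\le(1+rw_n)\max(X_{n-1},X_n).
$$
Together with Lemma~\ref{lem:exp} this gives, for $f=B$ and $f=D$,
$$
\min(X_N,X_{N+1})\le\M_f(r)\le\max(X_N,X_{N+1})\exp\Bigl(r\sum_{n>N}w_n\Bigr).
$$
Now apply Proposition~\ref{prop:finite} to $X_N$ and $X_{N+1}$, and use
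$\log N=O(\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harm}]
The hypothesis says that $(w_{2k+1})\in\ell^\alpha$ and $(w_{2k})\in\ell^\beta$, so
the problem is indeterminate. Put $x=r^{\gamma/\beta}$ and $y=r^{\gamma/\alpha}$,
so that $xy=r^2$. For even $N$ each term of \eqref{eq:exp} has equally many even
and odd indices. It is therefore one of the terms obtained by multiplying out
$\prod_k(1+xw_{2k})(1+yw_{2k+1})$, and different index sets give different terms.
For $t\ge0$ and $0<a\le1$ we have $(1+t)^a\le1+t^a\le\exp(t^a)$. Hence
$$
\log\M_B(r)\le\sum_{k=0}^\infty\bigl(\log(1+xw_{2k})+\log(1+yw_{2k+1})\bigr)
\le r^\gamma\sum_{k=0}^\infty
\Bigl(\frac{w_{2k}^\beta}{\beta}+\frac{w_{2k+1}^\alpha}{\alpha}\Bigr).\qedhere
$$
\end{proof}

\section{Valent's conjecture and the multi-zeta values}

\begin{proof}[Proof of Theorem~\ref{thm:valent}]
The coefficients \eqref{eq:bd} satisfy \eqref{eq:power} with $c=p/2$ and
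$\kappa=(p/2)^{p/2}$, so $c\kappa^{-1/c}=1$. By \eqref{eq:bw}
$$
\frac{w_{2n+2}}{w_{2n}}=\frac{\lambda_n}{\mu_{n+1}}=1-\frac{p-s}{n}+O(n^{-2}),\qquad
w_{2n+1}=\frac1{\lambda_nw_{2n}}.
$$
Taking logarithms and summing, we see that $n^{p-s}w_{2n}$ and $n^sw_{2n+1}$ stay
between two positive constants. Because of \eqref{eq:s}, Theorem~\ref{thm:sym}
applies and gives $\log\M_D(r)=I_pr^{2/p}+O(\log r)$. By \eqref{eq:DD} and
Lemma~\ref{lem:exp}
$$
\M_{\widetilde D}(r^2)=r\M_D(r)=|\widetilde D(-r^2)|.
$$
This proves \eqref{eq:valent} and the assertions about order and type.

The indicator follows by a standard argument, cf.\ the Valiron--Titchmarsh theorem
in \cite[Chapter 4]{Boas}. The function $\widetilde D$ has order less than $1$ and
only real zeros. None of them is negative, and $\widetilde D'(0)>0$. By Hadamard's
theorem $\widetilde D(-z)=-\widetilde D'(0)\,z\,e^{g(z)}$ for $|\arg z|<\pi$, where
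$$
g(z)=\sum_k\log(1+z/x_k),\quad x_k>0,
$$
with principal logarithms. We have shown that $g(x)/x^{1/p}\to I_p$ as
$x\to\infty$. If $\arg z=\psi$, then $|1+tz|\ge(1+t|z|)\cos(\psi/2)$ for $t\ge0$.
Integrating $g'$ along the segment from $0$ to $z$ therefore gives
$|g(z)|\le g(|z|)/\cos(\psi/2)$. So the functions $t^{-1/p}g(tz)$, $t\ge1$, are
locally uniformly bounded in $|\arg z|<\pi$. As $t\to\infty$ they tend to
$I_pz^{1/p}$ for $z>0$, and hence in the whole domain by Vitali's theorem. Taking
real parts at $z=e^{i(\theta-\pi)}$ gives $h(\theta)$ for $0<\theta<2\pi$. The end
points follow by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
Take the symmetric problem with $w_{2k-2}=w_{2k-1}=k^{-p/2}$, $k\ge1$. By
\eqref{eq:bw} it satisfies \eqref{eq:power} with $c=p/2$ and $\kappa=2^{-p/2}$, so
$c\kappa^{-1/c}=p$. In \eqref{eq:exp} write $j_l=2k_l-2$ for odd $l$ and
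$j_l=2k_l-1$ for even $l$. The condition $j_1<j_2<j_3<\cdots$ becomes
$k_1\le k_2<k_3\le\cdots$, and Lemma~\ref{lem:exp} gives $\M_B(r)=1+G_p(r^2)$.
Theorem~\ref{thm:sym} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BS}]
We have $\tau=I_p=\tau_p/p$. For the bounds we integrate
$$
(1-u^p)^{-1/p}<(1-u^p)^{-2/p}<(1-u^{p/2})^{-2/p},\quad 0<u<1,
$$
and use Euler's integral $\int_0^1(1-u^q)^{-1/q}du=\pi/(q\sin(\pi/q))$, $q>1$, with
$q=p$ and $q=p/2$. (The upper bound for $I_p$ is obtained in this way in
\cite{BS}.)
\end{proof}

We end by recovering two further results of \cite{BS}, with the types evaluated.

\begin{rem}
Let $b_n=n^c$ for $n\ge1$, where $c>1$. Then $w_{n+1}/w_{n-1}=(1-1/n)^{2c}$ for
$n\ge2$, so $w_n=O(n^{-c})$. By Theorem~\ref{thm:sym} the order is $1/c$ and the
type is $cI_{2c}=\tau_{2c}/2$. This is \cite[Theorem 1.11]{BS}, with the value
found in \cite{Bo}.
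\end{rem}

\begin{rem}
For $p>2$ let
$$
Z_p(z)=\sum_{n=2}^\infty z^n\sum_{1\le k_1<\cdots<k_n}
\frac{(k_2-k_1)\cdots(k_n-k_{n-1})}{(k_1\cdots k_n)^p}.
$$
In \cite{BS} inequalities between Taylor coefficients are used to show that $Z_p$
has the order and type of $G_p$. We can bypass these inequalities by taking
$w_{2k-2}=k^{-p}$ and $w_{2k-1}=1$. Again \eqref{eq:power} holds with $c=p/2$ and
$\kappa=2^{-p/2}$, and \eqref{eq:exp} shows that $X_{2k+1}(r)$ increases to
$\zeta(p)r+Z_p(r^2)/r$. For $r\ge2$ and $k\ge1$ we have
$X_{2k}=1+r\sum_{j<k}X_{2j+1}\le r(k+1)X_{2k-1}$, and so
$$
X_{2k+1}\le\bigl(1+r^2(k+1)^{1-p}\bigr)X_{2k-1}.
$$
If $N$ is the least odd integer $\ge r^{2/(p-2)}$, the limit of $X_{2k+1}$ thus
exceeds $X_N$ by a bounded factor only. Proposition~\ref{prop:finite} gives
$\log Z_p(x)=pI_p\,x^{1/p}+O(\log x)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ak} N.~I. Akhiezer, \emph{The Classical Moment Problem and Some Related
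Questions in Analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{BP} C. Berg and H.~L. Pedersen, On the order and type of the entire
functions associated with an indeterminate Hamburger moment problem,
\emph{Ark. Mat.} \textbf{32} (1994), 1--11.

\bibitem{BS} C. Berg and R. Szwarc, Symmetric moment problems and a conjecture of
Valent, \emph{Sb. Math.} \textbf{208} (2017), 335--359. Theorem numbers refer to
arXiv:1509.06540.

\bibitem{Boas} R.~P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{Bo} I. Bochkov, Polynomial birth--death processes and the second
conjecture of Valent, \emph{C. R. Math. Acad. Sci. Paris} \textbf{357} (2019),
247--251; arXiv:1712.03571.

\bibitem{Ch} T.~S. Chihara, Indeterminate symmetric moment problems,
\emph{J. Math. Anal. Appl.} \textbf{85} (1982), 331--346.

\bibitem{GS} J.~S. Geronimo and D.~T. Smith, WKB (Liouville--Green) analysis of
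second order difference equations and applications, \emph{J. Approx. Theory}
\textbf{69} (1992), 269--301.

\bibitem{Pr} R. Pruckner, Density of the spectrum of Jacobi matrices with power
asymptotics, \emph{Asymptot. Anal.} \textbf{117}, 199--213; arXiv:1704.06789.

\bibitem{Ro} R. Romanov, Order problem for canonical systems and a conjecture of
Valent, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 1061--1078;
arXiv:1502.04402.

\bibitem{St} T.~J. Stieltjes, Recherches sur les fractions continues,
\emph{Ann. Fac. Sci. Toulouse} \textbf{8} (1894), J1--J122.

\bibitem{Va} G. Valent, Indeterminate moment problems and a conjecture on the
growth of the entire functions in the Nevanlinna parametrization, in
\emph{Applications and Computation of Orthogonal Polynomials (Oberwolfach, 1998)},
Birkh\"auser, Basel, 1999, 227--237.

\bibitem{VG} W. Van Assche and J.~S. Geronimo, Asymptotics for orthogonal
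polynomials with regularly varying recurrence coefficients,
\emph{Rocky Mountain J. Math.} \textbf{19} (1989), 39--49.

\end{thebibliography}
\end{document}
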